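\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\all}{\alpha_{\lambda}}
\newcommand{\pl}{\psi_{\lambda}}
\newcommand{\el}{E_{\lambda}}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\prl}{(\mathbf{P})_{\lambda}}
\newcommand{\fbi}{(\mathbf{F})_{I}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt
\parskip=4pt

\title[The sharp energy estimate by integration by parts]
{The sharp energy estimate for the plasma problem\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded smooth domain $\om\subset\R^2$, we give an elementary proof of the
sharp universal energy estimate of Bartolucci and Jevnikar for a free boundary
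problem of plasma physics, including the cases of equality. The estimate follows
from one identity, obtained by integrating by parts on $\om\times\om$ and
completing a square. The proof does not use the isoperimetric inequality, the
co-area formula, Sard's lemma, rearrangements or any symmetry theorem.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\om\subset\R^2$ be a bounded domain of class $C^3$, with $|\om|=1$ and outer
unit normal $\nu$. A classical model for a plasma at equilibrium in a Tokamak
(\cite{BeBr,Te}) asks, given $I>0$ and $p>1$, for a function $v$ and a constant
$\gamma$ such that
$$
-\Delta v=(v)_+^p\ \mbox{ in }\om,\qquad v=\gamma\ \mbox{ on }\pa\om,\qquad
-\int_{\pa\om}\frac{\pa v}{\pa\nu}=I. \eqno{\fbi}
$$
The substitution $I=\lm^{\frac{p}{p-1}}$, $v=\lm^{\frac1{p-1}}(\alpha+\lm\psi)$
turns its non-negative solutions into solutions
$(\alpha,\psi)\in\R\times C^2(\overline\om)$ of
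$$
\left\{\begin{array}{l}
-\Delta\psi=(\alpha+\lm\psi)^p\quad\mbox{in }\om,\\[4pt]
\displaystyle\ino(\alpha+\lm\psi)^p=1,\qquad \alpha\geq0,\\[8pt]
\psi>0\ \mbox{ in }\om,\qquad\psi=0\ \mbox{ on }\pa\om.
\end{array}\right. \eqno{\prl}
$$
We consider $\prl$ for all $\lm\geq0$ and $p\geq1$. We write
$\el=\frac12\ino|\nabla\pl|^2$ for the energy of a solution $(\all,\pl)$, and $\D$
for the disk of area one. The aim of this note is a simple proof of the main
theorem of \cite{BJ}.

\begin{theorem}[\cite{BJ}]\label{energy}
For $p\in[1,+\infty)$ and $\lm\geq0$, every solution $(\all,\pl)$ of $\prl$
satisfies
\begin{equation}\label{est1}
2\lm\left(\frac{p+1}{16\pi}-\el\right)\geq\all(1-\all^p).
\end{equation}
For $\lm>0$, this is an equality exactly when $\om$ is a translate of $\D$.
Moreover, for every $\lm\geq 0$,
\begin{equation}\label{est2}
\el\leq\frac{p+1}{16\pi},
\end{equation}
with equality exactly when $\om$ is a translate of $\D$ and $\all=0$.
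\end{theorem}

The condition $\lm>0$ in the first equality statement is not written in \cite{BJ},
but it is needed: if $\lm=0$, then $\all=1$ and both sides of \eqref{est1} vanish
on every domain. The positivity threshold and the $L^\infty$ bound of \cite{BJ} are
deduced there from Theorem~\ref{energy}. See \cite{BGJWW} for a related energy
estimate for Grad--Shafranov type equations.

Theorem \ref{energy} is a rewriting of the case $f(t)=(\all+\lm t)^p$ of the
following inequality, which we prove in full.

\begin{theorem}\label{general}
Let $f$ be continuous on $[0,+\infty)$ and positive on $(0,+\infty)$, and let
$F(t)=\int_0^tf$. If $\psi\in C^2(\overline\om)$ satisfies $-\Delta\psi=f(\psi)$
and $\psi>0$ in $\om$, and $\psi=0$ on $\pa\om$, then
\begin{equation}\label{PR}
8\pi\ino F(\psi)\leq\left(\ino f(\psi)\right)^2,
\end{equation}
with equality exactly when $\om$ is a disk.
\end{theorem}

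Inequality \eqref{PR} is known. For $f=1$ it is the Saint-Venant inequality, and
for linear $f$ it is due to Payne and Rayner \cite{PR}. For general $f$ it is a
step in the symmetry argument of Lions \cite{Li}, presented in detail in
\cite{Se}; see also \cite{CR,PSS}. The simplest earlier proof that we know is the
level set argument of \cite{Li,Se}, of which those in \cite{BJ,CR} are variants.
One differentiates $t\mapsto\int_{\{\psi>t\}}f(\psi)$ by the co-area formula,
deals with the critical levels (for instance by Sard's lemma), applies the
isoperimetric inequality to almost every $\{\psi>t\}$, and integrates the resulting
differential inequality. The disk is then singled out by the equality case of the
isoperimetric theorem. That computation is short, but only once all these theorems
are granted.

The proof below needs none of them, and no level set appears in it. Its tools are
the divergence theorem on the given domain, Fubini's theorem and dominated
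convergence. It also covers $\lm=0$, for which \cite{BJ} appeals to a rearrangement
theorem.

The idea is that the gradients of a radial function at two points $x,y$ equidistant
from the center are mirror images in the bisector of the segment $[x,y]$. We
integrate the squared failure of this property over $\om\times\om$, with a weight
for which the integral can be computed exactly. The reflection kernel and its
divergence come from H\'elein's proof of the isoperimetric inequality \cite{He};
the same reflection is used to couple diffusions in \cite{LR}. Doubling the
variables with an approximate sign function is in the spirit of Kruzhkov
\cite{Kr}, and the use of the Pohozaev identity on the disk is that of \cite{Li}.
What we have not found elsewhere is the test function \eqref{test} and the identity
\eqref{identity} which it produces.

\section{\bf Proof of the main results}

Let $f$ and $\psi$ be as in Theorem \ref{general}, and set
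$$
\rho=f(\psi),\qquad P=F(\psi),\qquad M=\ino\rho.
$$
Then $\rho$ and $P$ are positive in $\om$, $P\in C^1(\overline\om)$ vanishes on
$\pa\om$, and
$$
-\Delta\psi=\rho,\qquad\nabla P=\rho\nabla\psi.
$$
For $z\neq0$ let $R_za=a-2(a\cdot z)z/|z|^2$ be the reflection in the line
$z^\perp$. It is symmetric and orthogonal, and $R_{-z}=R_z$. For distinct
$x,y\in\overline\om$ we put
$$
V(x,y)=\nabla\psi(x)-R_{x-y}\nabla\psi(y).
$$
This field is bounded and, since $\dv(z/|z|^2)=0$ in $\R^2\setminus\{0\}$,
\begin{equation}\label{div}
-\dv_xV=\rho(x)-2\,\frac{x-y}{|x-y|^2}\cdot\nabla\psi(y).
\end{equation}
We shall also use that, if $w\in C^1(\overline\om)$ vanishes on $\pa\om$, then
\begin{equation}\label{polar}
\ino\frac{x-y}{|x-y|^2}\cdot\nabla w(y)\,dy=2\pi w(x),\qquad x\in\om.
\end{equation}
Indeed, after extending $w$ by zero, the left hand side is
$-\int_0^{2\pi}\!\int_0^\infty\pa_rw\,dr\,d\theta$ in polar coordinates centered
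at $x$. Double integrals are over $\om\times\om$ unless otherwise indicated.

Everything rests on the following identity.

\begin{lemma}\label{lem}
Let $h\in C^1(\R)$ be odd and let $k(x,y)=h'(P(x)+P(y))+h'(P(x)-P(y))$. Then
\begin{equation}\label{identity}
\frac12\iint k\,|V|^2\rho(x)\rho(y)
=\iint h\bigl(P(x)+P(y)\bigr)\rho(x)\rho(y)-4\pi\ino\int_0^{2P(x)}h(t)\,dt\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ is odd, the function
\begin{equation}\label{test}
\varphi(x,y)=h\bigl(P(x)+P(y)\bigr)+h\bigl(P(x)-P(y)\bigr)
\end{equation}
vanishes for $x\in\pa\om$. Also $\nabla_x\varphi=k\,\rho(x)\nabla\psi(x)$. We
multiply \eqref{div} by $\varphi\,\rho(y)$, integrate by parts in $x$, and then
integrate in $y$. The point $x=y$ gives no contribution, because the flux of the
bounded field $\varphi V$ through $\{|x-y|=\varepsilon\}$ is $O(\varepsilon)$. Thus
\begin{equation}\label{parts}
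\iint k\,\bigl(\nabla\psi(x)\cdot V\bigr)\rho(x)\rho(y)
=\iint\varphi\,\rho(x)\rho(y)
-2\iint\frac{x-y}{|x-y|^2}\cdot\varphi\,\nabla P(y),
\end{equation}
and all three integrals converge absolutely. We check that these are, in order,
the three terms of \eqref{identity}.

In the first, $k$ is symmetric because $h'$ is even. So we may exchange $x$ and $y$
and average, using
$$
\nabla\psi(x)\cdot V(x,y)+\nabla\psi(y)\cdot V(y,x)
=|\nabla\psi(x)|^2-2\nabla\psi(x)\cdot R_{x-y}\nabla\psi(y)+|\nabla\psi(y)|^2
=|V|^2.
$$
In the second, $h(P(x)-P(y))$ is antisymmetric and drops out. In the third, we fix
$x$ and apply \eqref{polar} to
$$
w(y)=\int_{P(x)-P(y)}^{P(x)+P(y)}h(t)\,dt,
$$
which vanishes on $\pa\om$ and has gradient $\varphi\,\nabla P(y)$.
\end{proof}

We now let $h$ tend to the sign function.

\begin{proof}[Proof of Theorem \ref{general}]
Let $Q_n$ be the left hand side of \eqref{identity} for $h_n(t)=\tanh(nt)$. Since
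$h_n'>0$, we have $Q_n\geq0$. Since $h_n\to1$ boundedly on $(0,+\infty)$,
Lemma~\ref{lem} gives
\begin{equation}\label{deficit}
M^2-8\pi\ino P=\lim_{n\to\infty}Q_n\geq0.
\end{equation}
This is \eqref{PR}. It remains to discuss equality.

\smallskip
\emph{Equality forces $V=0$ on the boundary.} Suppose that $V(x_0,y_0)\neq0$ for
two distinct points $x_0,y_0\in\pa\om$. Let $A$ and $B$ be closed squares of side
$\ell$ centered at $x_0$ and $y_0$, each aligned with the normal at its center. For
$\ell$ small they are disjoint, each has one side in $\om$ and the opposite side
outside $\overline\om$, and $|V|$ is bounded away from zero on
$(A\cap\om)\times(B\cap\om)$. As $|\nabla P|\leq\|\nabla\psi\|_\infty\,\rho$, there
is $c>0$ such that, on this set,
$$
|V|^2\rho(x)\rho(y)\geq c\,|\nabla P(x)|\,|\nabla P(y)|.
$$
Extend $P$ by zero to a Lipschitz function on $\R^2$, and let $\delta>0$ be its
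minimum on the two sides lying in $\om$. Along each segment which crosses $A$ in
the direction $-\nu(x_0)$, the function $P$ goes from $0$ to at least $\delta$.
Integrating along these segments we get
$\int_Ag(P)|\nabla P|\geq\ell\int_0^\delta g$ for every continuous $g\geq0$, and
likewise for $B$. Using this once in each variable,
\begin{align*}
Q_n&\geq\frac c2\int_B\int_A
h_n'\bigl(P(x)-P(y)\bigr)|\nabla P(x)|\,|\nabla P(y)|\,dx\,dy\\
&\geq\frac{c\,\ell^2}2\int_0^\delta\!\!\int_0^\delta h_n'(s-t)\,ds\,dt
=c\,\ell^2\int_0^\delta h_n(t)\,dt\ \longrightarrow\ c\,\ell^2\delta>0.
\end{align*}
Hence the inequality in \eqref{deficit} is strict.

\smallskip
\emph{Equality forces $\om$ to be a disk.} If equality holds, we have just seen
that $\nabla\psi(x)=R_{x-y}\nabla\psi(y)$ for all distinct $x,y\in\pa\om$. So
$|\nabla\psi|$ is constant on $\pa\om$, and it is not zero because
$\int_{\pa\om}\pa_\nu\psi=-M$. Since $\nabla\psi=-|\nabla\psi|\nu$ on $\pa\om$, it
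follows that $\nu(x)=R_{x-y}\nu(y)$. In complex notation
$R_za=-z\overline a/\overline z$, and this reads
$$
(\overline x-\overline y)\,\nu(x)=(y-x)\,\overline{\nu(y)},\qquad x,y\in\pa\om.
$$
Choose the origin so that $\int_{\pa\om}y\,ds=0$, and integrate over $y\in\pa\om$.
As $\int_{\pa\om}\nu\,ds=0$,
$$
|\pa\om|\;\overline x\,\nu(x)=\int_{\pa\om}y\,\overline{\nu(y)}\,ds
\qquad\mbox{for all }x\in\pa\om.
$$
Taking moduli, $|x|$ is constant on $\pa\om$. A bounded domain whose boundary lies
on a circle is a disk.

\smallskip
\emph{Equality holds on a disk.} Let $\om=\{|x|<r\}$. By direct differentiation we
have the Pohozaev identity
$$
\dv\Bigl((x\cdot\nabla\psi)\nabla\psi-\tfrac12|\nabla\psi|^2x+Px\Bigr)=2P.
$$
Integrating it and using the Cauchy--Schwarz inequality, we obtain
$$
2\ino P=\frac r2\int_{\pa\om}(\pa_\nu\psi)^2
\geq\frac r2\cdot\frac{M^2}{2\pi r}=\frac{M^2}{4\pi},
$$
which is the reverse of \eqref{PR}.
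\end{proof}

Finally, we return to the plasma problem.

\begin{proof}[Proof of Theorem \ref{energy}]
By the integral constraint, $\all$ and $\lm$ are not both zero. So
Theorem~\ref{general} applies to $\pl$ with $f(t)=(\all+\lm t)^p$ and $M=1$: the
number
$$
d=\frac1{8\pi}-\ino P
$$
is non-negative, and it vanishes exactly when $\om$ is a translate of $\D$. Testing
the equation with $\pl$ gives $\ino\rho\,\pl=2\el$.

Let $\lm>0$. Integrating $\lm(p+1)P=(\all+\lm\pl)\rho-\all^{p+1}$ over $\om$, we
find $\lm(p+1)\ino P=\all+2\lm\el-\all^{p+1}$, that is,
$$
2\lm\left(\frac{p+1}{16\pi}-\el\right)=\all(1-\all^p)+\lm(p+1)\,d.
$$
This proves \eqref{est1} and its equality case. Since $\all^p<\ino\rho=1$, both
terms on the right are non-negative, and the first vanishes exactly when $\all=0$.
This proves \eqref{est2} and its equality case.

If $\lm=0$, then $\all=1$ and \eqref{est1} reads $0\geq0$. Moreover $\rho=1$ and
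$P=\pl$, so that $\el=\frac12\ino P\leq\frac1{16\pi}$. Thus \eqref{est2} holds and
is strict, in agreement with $\all\neq0$.
\end{proof}

\end{document}
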